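\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPTTimer}{\operatorname{OPT\text{-}Timer}}

\title{A Short Analysis of Online Multi-Level Aggregation\\ with Maximum Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In Multi-Level Aggregation with Maximum Delay (MLA-MD), a service costs the weight of a rooted subtree plus the age of the oldest request served.
Lu, Ren, Liu, and Tang showed that the offline problem is solvable in polynomial time and that the optimal competitive ratios are $2$ for deterministic and $e/(e-1)$ for randomized algorithms, also under submodular service costs.
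We give a short proof of this theorem for the same algorithms.
Let $\Phi(\theta)$ be the offline optimum when all spatial costs are multiplied by $\theta$.
An exchange argument shows that their timer with parameter $\theta$ pays at most $\Phi(\theta)+\Phi'(\theta)$, and both ratios follow from this inequality.
The proof needs only monotone subadditive costs, and it uses neither nested partitions nor a virtual process.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A server that postpones its work can handle several requests at once, at the price of making them wait.
In multi-level aggregation, the requests sit at the nodes of a weighted tree, and serving a set of them costs the weight of the subtree joining them to the root.
In the variant with \emph{maximum delay} (MLA-MD), each service is also charged the waiting time of its oldest request.

Lu, Ren, Liu, and Tang~\cite{lrlt} determined the optimal competitive ratios of MLA-MD with a family of algorithms $\OPTTimer(\theta)$, $\theta\in[0,1]$.
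The hard part is the randomized upper bound, for which we know of two proofs.
The original one uses submodularity to derive extension, cut, and superadditivity inequalities for the timers.
It deduces that the batches for different values of $\theta$ are nested, and then controls the jumps of a discontinuous potential.
The second, by Lu, Ren, and Liu~\cite{lrl}, allows subadditive costs but changes the algorithm.
It simulates a continuous process of rising and merging blocks, ties the real queue to that process, and bounds the active time of the process by an integral potential.
Its deterministic bound has a separate algorithm and a separate proof.

We show that it is enough to compare each single run of $\OPTTimer$ with one well-chosen offline solution.

\paragraph{Our results.}
We give a self-contained proof of the main theorem of~\cite{lrlt}, which consists of the following statements.
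\begin{enumerate}
\item An optimal offline schedule can be found in polynomial time (Theorem~\ref{thm:offline}).
\item $\OPTTimer(1)$ is $2$-competitive, and no deterministic algorithm does better (Theorems~\ref{thm:det} and~\ref{thm:det-lower}).
\item With a suitable random $\Theta$, $\OPTTimer(\Theta)$ is $e/(e-1)$-competitive against an oblivious adversary, and no randomized algorithm does better (Theorems~\ref{thm:rand} and~\ref{thm:rand-lower}).
\item The three algorithms keep their guarantees under monotone submodular service costs.
In fact, monotone subadditive costs suffice (Theorem~\ref{thm:extension}).
\end{enumerate}
The ratios for subadditive costs were first obtained in~\cite{lrl}, by different algorithms.
Our contribution is the proof.

\paragraph{Our techniques.}
Fix $\theta$, and take an offline schedule minimizing $\theta K+L$, where $K$ is its spatial cost and $L$ is its delay cost.
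We show that $\OPTTimer(\theta)$ never splits a batch of this schedule, since otherwise the same split would improve the schedule.
Every online batch is therefore a union of offline batches, and this gives
\[
\ALG_\theta\le(\theta K+L)+K.
\]
At $\theta=1$ the right side is at most $2\OPT$.
In general, $\theta K+L$ is the value $\Phi(\theta)$ of a lower envelope of lines, and $K$ is its slope.
Hence $e^\theta\ALG_\theta$ is at most the derivative of $e^\theta\Phi(\theta)$.
Since $\Phi$ is continuous and $\Phi(1)=\OPT$, one integration finishes the proof.
Runs with different parameters are never compared.

\paragraph{Related work.}
\emph{Aggregation with additive delays.}
When waiting times are summed, the single-node problem is TCP acknowledgment, where the tight ratios are again $2$~\cite{dgs} and $e/(e-1)$~\cite{seiden,kkr}.
The density $e^\theta/(e-1)$ comes from ski rental~\cite{kmmo}, and Karlin, Kenyon, and Randall~\cite{kkr} used it to draw one threshold for the whole input.
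For trees with additive delays, see~\cite{bienkowski,ahmadian}.

\emph{Beyond additive delays.}
Dooly, Goldman, and Scott~\cite{dgs} solved the single-node case of MLA-MD offline and for deterministic online algorithms.
Bhore, Paw{\l}owski, and Umboh~\cite{bpu} treat more general batch delays at a single node.

The closest work is~\cite{lrlt,lrl}.
From~\cite{lrlt} we take the algorithms, the running example, the integrating factor $e^\theta$, and the gap-by-gap accounting in the lower bounds.
Our Lemma~\ref{lem:deadline} is a weakened form of the extension inequality in~\cite[Lemma~4.4(i)]{lrlt}, and its proof starts in the same way.
The weakening is what removes submodularity.
Section~\ref{sec:offline} is included for completeness and uses the connected-component argument of~\cite{lrl}.
Reading off the slope of a parametric optimum is the finite case of the envelope theorem~\cite{ms}.
To our knowledge, the new step is the comparison with the discounted optimum in Lemma~\ref{lem:main}.

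\paragraph{Organization.}
After the definitions in Section~\ref{sec:preliminaries}, Sections~\ref{sec:offline}, \ref{sec:deterministic}, and~\ref{sec:randomized} treat the offline, deterministic, and randomized algorithms.
Section~\ref{sec:extension} covers general service costs, and Section~\ref{sec:conclusion} concludes.
The lower bounds are proved in Appendix~\ref{app:lower}.

\section{Preliminaries}
\label{sec:preliminaries}

A finite rooted tree $T=(V,E)$ with nonnegative edge weights, not all zero, is known in advance.
An input $I$ consists of $N$ requests, each with a node and an arrival time.
We assume $N\ge1$, as the empty input costs nothing.
A service picks a subtree containing the root and clears every pending request in it.
Its \emph{spatial cost} is the weight of the subtree.
Its \emph{waiting interval} is the closed interval from the earliest arrival among the cleared requests to the time of the service, and its \emph{delay cost} is the length of that interval.
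Services that clear nothing are ignored.
A schedule pays the sum of its spatial and delay costs, or $+\infty$ if it leaves a request unserved.
The least cost of a schedule is $\OPT(I)$.

An online algorithm learns of each request when it arrives and is not told when the input ends.
All arrivals at a given time precede the services at that time.
The algorithm is \emph{$\alpha$-competitive} if $\E[\ALG(I)]\le\alpha\OPT(I)$ for every input $I$ fixed independently of its random choices.
No additive constant is allowed.

For a set $A$ of requests, let $\kappa(A)$ be the weight of the union of their root paths.
The following three facts are immediate, and the cost analysis of the algorithms uses nothing else about the tree.
\begin{itemize}
\item \emph{Monotonicity:} $0=\kappa(\varnothing)\le\kappa(A)\le\kappa(B)$ whenever $A\subseteq B$.
\item \emph{Subadditivity:} $\kappa(A\cup B)\le\kappa(A)+\kappa(B)$.
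\item \emph{Realizability:} a service that clears $A$ has spatial cost at least $\kappa(A)$, and when $A$ is the entire pending set, some service clears it at spatial cost exactly $\kappa(A)$.
\end{itemize}

\section{Offline Algorithm for MLA-MD}
\label{sec:offline}

\subsection{Algorithm Description}

Let $a_1<\dots<a_n$ be the times at which requests arrive.
\emph{Epoch} $i$ consists of the requests arriving at $a_i$.
A \emph{block} $[p,q]$ is an interval of epochs, and $C(p,q)$ is the value of $\kappa$ on its requests.
A \emph{partition} always means a partition of an interval of epochs into blocks.
For a partition $P$, put
\[
K(P)=\sum_{[p,q]\in P}C(p,q),\qquad L(P)=\sum_{[p,q]\in P}(a_q-a_p).
\]
For $\theta\in[0,1]$, define the \emph{discounted optimum}
\begin{equation}
\label{eq:discounted}
D_\theta(i,j)=\min\{\theta K(P)+L(P): P\text{ is a partition of }[i,j]\},
\end{equation}
and call a minimizer \emph{$\theta$-optimal}.
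We write $D=D_1$, and we let $C$ and $D_\theta$ vanish on empty intervals.
The algorithms compute only $C$ and $D$.
The values $D_\theta$ with $\theta<1$ serve the analysis.

Distinguishing cases by the last block gives
\begin{equation}
\label{eq:dp}
D(i,j)=\min_{i\le p\le j}\{D(i,p-1)+C(p,j)+a_j-a_p\}.
\end{equation}
The offline algorithm computes $D(1,1),\dots,D(1,n)$ by~\eqref{eq:dp} and traces back a $1$-optimal partition of $[1,n]$.
It serves each block $[p,q]$ of that partition at time $a_q$.

\subsection{Analysis}

\begin{theorem}
\label{thm:offline}
We have $\OPT(I)=D(1,n)$, and the offline algorithm finds an optimal schedule with $O(N^2+N|E|)$ operations.
\end{theorem}

\begin{proof}
When the algorithm serves $[p,q]$, exactly the requests of that block are pending.
Its schedule therefore costs $D(1,n)$.

Now take any schedule that serves all requests, and form the union of its waiting intervals.
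Every arrival time lies in this union, so the connected components induce a partition $P$ of $[1,n]$.
Each request arrives within the waiting interval of its own service.
Thus the requests of a block $[p,q]\in P$ are exactly those cleared by the services of the corresponding component.
By subadditivity, these services have total spatial cost at least $C(p,q)$.
Their waiting intervals cover $[a_p,a_q]$, so their total delay cost is at least $a_q-a_p$.
Hence the schedule costs at least $K(P)+L(P)\ge D(1,n)$.

For fixed $j$, we obtain $C(j,j),C(j-1,j),\dots,C(1,j)$ with $O(N+|E|)$ operations by walking from each added request toward the root and stopping at the first edge already counted.
There are $n\le N$ values of $j$, and sorting the requests and evaluating~\eqref{eq:dp} take $O(N^2)$ operations.
\end{proof}

\section{Online Deterministic Algorithm for MLA-MD}
\label{sec:deterministic}

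The deterministic algorithm is $\OPTTimer(1)$.
We analyze an arbitrary fixed $\theta\in[0,1]$, since Section~\ref{sec:randomized} uses the same bound.

\subsection{Algorithm Description}

The algorithm $\OPTTimer(\theta)$ of~\cite{lrlt} clears all pending requests whenever it serves.
While the pending epochs are $[s,j]$, its deadline is
\begin{equation}
\label{eq:deadline}
\tau(s,j)=a_s+D(s,j)-(1-\theta)C(s,j).
\end{equation}
If epoch $j+1$ arrives at a time $a_{j+1}\le\tau(s,j)$, it joins the pending block and the deadline is recomputed.
Otherwise the algorithm serves $[s,j]$ at time $\tau(s,j)$, at spatial cost $C(s,j)$.
We call the blocks that it serves \emph{busy blocks} and denote its total cost by $\ALG_\theta(I)$.
By~\eqref{eq:dp}, each new deadline is computed from the revealed requests with $O(N+|E|)$ operations.%
\footnote{In~\cite{lrlt}, requests whose root path has weight zero are first served on arrival, for free.
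We do not need this step.
Our bounds also hold with it, because deleting requests from a partition increases neither $K$ nor $L$.}

\subsection{Analysis}

The first lemma says that the timer gives every suffix of the pending block at least as much time as its discounted optimum.

\begin{lemma}
\label{lem:deadline}
If the pending epochs are $[s,j]$ and $s\le p\le j$, then $\tau(s,j)\ge a_p+D_\theta(p,j)$.
\end{lemma}

\begin{proof}
Take a $1$-optimal partition of $[s,j]$.
Let $u$ be the first epoch of its block containing $p$, and let $\Pi$ be the part of the partition that covers $[u,j]$.
By the choice of the partition and by subadditivity,
\[
D(s,j)\ge D(s,u-1)+K(\Pi)+L(\Pi),\qquad C(s,j)\le C(s,u-1)+K(\Pi).
\]
Substituting into~\eqref{eq:deadline} gives
\[
\tau(s,j)\ge\tau(s,u-1)+\theta K(\Pi)+L(\Pi).
\]
Here $\tau(s,u-1)\ge a_u$: for $u>s$ this holds because epoch $u$ joined the pending block, and for $u=s$ it is an equality.
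Removing the epochs before $p$ from the first block of $\Pi$ leaves a partition of $[p,j]$, lowers $L$ by $a_p-a_u$, and does not raise $K$.
So $\theta K(\Pi)+L(\Pi)\ge a_p-a_u+D_\theta(p,j)$, and the lemma follows.
\end{proof}

Taking $p=j$ shows that a deadline is never set in the past.
The algorithm is thus well defined and serves every request.
The next lemma yields both competitive ratios.

\begin{lemma}
\label{lem:main}
Let $P$ be a $\theta$-optimal partition of $[1,n]$.
Then every block of $P$ lies inside a busy block of $\OPTTimer(\theta)$, and
\[
\ALG_\theta(I)\le(1+\theta)K(P)+L(P).
\]
\end{lemma}

\begin{proof}
Let $[p,q]\in P$, let $[s,k]$ be the busy block containing $p$, and suppose that $k<q$.
Epoch $k+1$ missed the deadline, so Lemma~\ref{lem:deadline} gives $a_{k+1}>\tau(s,k)\ge a_p+D_\theta(p,k)$.
Since $C(k+1,q)\le C(p,q)$, it follows that
\[
D_\theta(p,k)+\theta C(k+1,q)+a_q-a_{k+1}<\theta C(p,q)+a_q-a_p.
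\]
Replacing $[p,q]$ by a $\theta$-optimal partition of $[p,k]$ and the block $[k+1,q]$ would therefore improve $P$.
This contradiction proves the first claim.

Consequently, the blocks of $P$ inside a busy block $[s,k]$ form a partition $\Pi$ of it.
By the definition of $D$ and by subadditivity, the service of $[s,k]$ costs
\[
C(s,k)+\tau(s,k)-a_s=D(s,k)+\theta C(s,k)\le K(\Pi)+L(\Pi)+\theta K(\Pi).
\]
Summing over the busy blocks proves the second claim.
\end{proof}

\begin{theorem}
\label{thm:det}
$\OPTTimer(1)$ is $2$-competitive.
\end{theorem}

\begin{proof}
For a $1$-optimal partition $P$ of $[1,n]$, Lemma~\ref{lem:main} and Theorem~\ref{thm:offline} give $\ALG_1(I)\le2K(P)+L(P)\le2D(1,n)=2\OPT(I)$.
\end{proof}

\section{Online Randomized Algorithm for MLA-MD}
\label{sec:randomized}

The randomized algorithm draws $\Theta\in[0,1]$ once, with density $e^\theta/(e-1)$, and runs $\OPTTimer(\Theta)$.

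\begin{theorem}
\label{thm:rand}
$\OPTTimer(\Theta)$ is $e/(e-1)$-competitive against an oblivious adversary.
\end{theorem}

\begin{proof}
Fix $I$ and let $\Phi(\theta)=D_\theta(1,n)$.
The partition into single epochs shows that $\Phi(0)=0$, and Theorem~\ref{thm:offline} gives $\Phi(1)=\OPT(I)$.
By~\eqref{eq:discounted}, $\Phi$ is the minimum of finitely many affine functions.
So it is continuous, and $[0,1]$ splits into finitely many intervals, on each of which a single partition $P$ is $\theta$-optimal.
In the interior of such an interval, $\Phi(\theta)=\theta K(P)+L(P)$ and $\Phi'(\theta)=K(P)$.
Lemma~\ref{lem:main} then reads
\begin{equation}
\label{eq:envelope}
\ALG_\theta(I)\le\Phi(\theta)+\Phi'(\theta).
\end{equation}
The left side is piecewise affine in $\theta$, and hence integrable, because a run is determined by finitely many affine tests.
Therefore
\[
\E[\ALG_\Theta(I)]
\le\frac1{e-1}\int_0^1e^\theta\bigl(\Phi(\theta)+\Phi'(\theta)\bigr)\,d\theta
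=\frac{e\Phi(1)-\Phi(0)}{e-1}
=\frac{e}{e-1}\OPT(I).\qedhere
\]
\end{proof}

\paragraph{Example.}
In the running example of~\cite{lrlt}, requests arrive on a path at times $0,1,\frac52,4$ and at distances $3,1,4,2$ from the root.
Comparing the eight partitions gives
\[
\Phi(\theta)=\min\{10\theta,\ \tfrac52+6\theta,\ 4+4\theta\},
\]
with breakpoints $\frac58$ and $\frac34$.
For $\theta<\frac13$ the timer serves each request alone and pays $10+10\theta$.
For $\theta\ge\frac12$ it serves all four together and pays $8+4\theta$.
Thus~\eqref{eq:envelope} is an equality both for $\theta<\frac13$ and for $\theta>\frac34$.

\section{Extension to Submodular and Subadditive Service Costs}
\label{sec:extension}

\begin{definition}
A \emph{subadditive service-cost model} is given by a real-valued function $\kappa$ on finite sets of requests that satisfies monotonicity, subadditivity, and realizability as stated in Section~\ref{sec:preliminaries}.
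Delay is charged as before, and a service changes neither the cost nor the availability of later services.
\end{definition}

The submodular model of~\cite[Definition~6.1]{lrlt} is the same, except that it requires $\kappa(A\cup B)+\kappa(A\cap B)\le\kappa(A)+\kappa(B)$ in place of subadditivity.
It is a special case because $\kappa\ge0$.

\begin{theorem}
\label{thm:extension}
In every subadditive service-cost model, and hence in every submodular one:
\begin{enumerate}
\item[(i)] recurrence~\eqref{eq:dp} yields the optimum and an optimal schedule with $O(n^2)$ evaluations of $\kappa$;
\item[(ii)] $\OPTTimer(1)$ is $2$-competitive;
\item[(iii)] $\OPTTimer(\Theta)$ is $e/(e-1)$-competitive against an oblivious adversary.
\end{enumerate}
Neither ratio can be improved for either class of models.
\end{theorem}

\begin{proof}
Apart from the procedure that evaluates $C(p,j)$, Sections~\ref{sec:offline}--\ref{sec:randomized} use only monotonicity, subadditivity, and realizability.
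This proves (i)--(iii).
On a tree, $\kappa$ is a weighted coverage function and hence submodular, so the lower bounds of Appendix~\ref{app:lower} apply to both classes.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Both optimal ratios for MLA-MD follow from one structural fact: $\OPTTimer(\theta)$ keeps together every block of a partition that is optimal when spatial costs are discounted by the factor $\theta$.
The simplification concerns the analysis.
The timer may evaluate $\kappa$ quadratically many times, whereas the algorithms of~\cite{lrl} need only linearly many evaluations.
It would be interesting to know which other problems with delay admit a bound of the form~\eqref{eq:envelope}.

\section*{Disclosure of AI Assistance}
This paper, including its proofs, was produced by an AI system.

\appendix
\section{Deterministic and Randomized Lower Bounds for MLA-MD}
\label{app:lower}

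The deterministic bound goes back to~\cite{dgs}.
The randomized bound is proved in~\cite{lrlt} with a discretized exponential distribution and two limits.
We fix the input one gap at a time, which handles both bounds and avoids the discretization.

Pick a node whose root path has positive weight, and rescale weights and time together so that this weight is $1$.
Our inputs have one request at this node at each of the times $0=a_1<\dots<a_n$.
Write $g_i=a_{i+1}-a_i$.
Fix an online algorithm, and let $X_i\in[0,\infty]$ be the possibly random waiting time of request $i$ on the input that stops at $a_i$.
Define
\[
\ell(x,g)=\min\{x,g\}+\mathbf 1[x<g].
\]

\begin{lemma}
\label{lem:gap}
Let $\alpha,\delta>0$.
Suppose that for every prefix $a_1,\dots,a_i$ there is a number $g>0$ with
\begin{equation}
\label{eq:gap}
\E[\ell(X_i,g)]-\alpha\min\{g,1\}\ge\delta.
\end{equation}
Then the algorithm is not $\alpha$-competitive.
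\end{lemma}

\begin{proof}
Choose $g_1,\dots,g_{n-1}$ successively so that~\eqref{eq:gap} holds.
Each choice depends only on the distribution of $X_i$, so the resulting input $I$ does not depend on the random outcome.

Before time $a_{i+1}$, the algorithm acts as it does on the input that stops at $a_i$.
Within the window $[a_i,a_{i+1})$, request $i$ is therefore pending for time $\min\{X_i,g_i\}$, and if $X_i<g_i$, a service of spatial cost at least $1$ occurs.
The windows are disjoint, and the waiting intervals of a finite-cost schedule cover all times at which a request is pending.
Hence $\ALG(I)\ge\sum_{i<n}\ell(X_i,g_i)$.

Cutting the input at the gaps longer than $1$ shows that $\OPT(I)\le1+\sum_{i<n}\min\{g_i,1\}$.
So $\E[\ALG(I)]-\alpha\OPT(I)\ge(n-1)\delta-\alpha$, which is positive for large $n$.
\end{proof}

\subsection{Deterministic lower bound}

\begin{theorem}
\label{thm:det-lower}
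On any tree with a positive-weight edge, every deterministic online algorithm has competitive ratio at least $2$.
\end{theorem}

\begin{proof}
Let $1\le\alpha<2$ and $\delta=(2-\alpha)/2$.
We may assume that $X_i$ is always finite, since otherwise the algorithm has infinite cost on some input.
For $g=X_i+\delta/\alpha$,
\[
\ell(X_i,g)-\alpha\min\{g,1\}\ge X_i+1-\alpha\min\{X_i,1\}-\delta\ge2-\alpha-\delta=\delta.
\]
Now apply Lemma~\ref{lem:gap}.
\end{proof}

\subsection{Randomized lower bound}

\begin{theorem}
\label{thm:rand-lower}
On any tree with a positive-weight edge, every randomized online algorithm has competitive ratio at least $e/(e-1)$ against an oblivious adversary.
\end{theorem}

\begin{proof}
Let $0<\alpha<e/(e-1)$ and $\delta=1-\alpha(1-1/e)>0$.
For every $x\in[0,\infty]$,
\[
\int_0^\infty\min\{x,g\}\,e^{-g}\,dg=1-e^{-x},
\qquad\text{and so}\qquad
\int_0^\infty\ell(x,g)\,e^{-g}\,dg=1.
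\]
By Tonelli's theorem, the left side of~\eqref{eq:gap} has average exactly $\delta$ under the density $e^{-g}$.
Some $g>0$ therefore satisfies~\eqref{eq:gap}, and Lemma~\ref{lem:gap} applies.
\end{proof}

\end{document}
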